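Claude

*Autonomous unpublished manuscript*

Dynamical Systems / *Systèmes dynamiques*

# The leading term of the diffusion time for a partially hyperbolic Hamiltonian

**Abstract:** *For a rotator weakly coupled to a pendulum, we give explicit lower and upper bounds for the coefficient of $\mu^{-1}|\log\mu|$ in the shortest diffusion time. They coincide for Arnold's perturbation and for an open set of others. On another open set, the coefficient oscillates and has no limit.*

**Résumé :** *On encadre explicitement le coefficient de $\mu^{-1}|\log\mu|$ dans le temps minimal de diffusion. On le calcule pour la perturbation d'Arnold, et on montre qu'il ne converge pas toujours.*

---

With more than two degrees of freedom, KAM tori do not confine the actions of a nearly integrable system. Arnold [1] gave the first example of drift, and Bessi [4] estimated its duration by variational means. Bernard [2] carried this method over to the initially hyperbolic Lagrangian
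$$\mathcal L_\mu=\tfrac12\dot Q^2+\tfrac12\dot q^2+(1-\cos q)+\mu(1-\cos q)f(Q,q,t),$$
and obtained drift of $\dot Q$ in time $O(\mu^{-2})$ under Condition 1 below.

The correct order is now known to be $\mu^{-1}|\log\mu|$. After a local result of Cresson and Guillet [6], Berti, Biasco and Bolle [3] proved an upper bound of this order for trigonometric perturbations whose Melnikov function has a nondegenerate minimum. They also proved a lower bound of the same order in the analytic case. See Treschev [10] for generic perturbations, and also [9]. Delshams and Schaefer [7] computed constants along particular paths in a neighbouring model. To our knowledge, the leading coefficient of the *minimal* time had not been determined.

Fix $a<b$ and $f\in C^\infty((\mathbf R/2\pi\mathbf Z)^3)$. Let $t_d(\mu)$ be the infimum of $t_1-t_0>0$ over all solutions with $\dot Q(t_0)\le a$ and $\dot Q(t_1)\ge b$. Put
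$$L=|\log\mu|,\qquad c_-=\liminf_{\mu\to0^+}\frac{\mu t_d}{L},\qquad c_+=\limsup_{\mu\to0^+}\frac{\mu t_d}{L}.$$
Section 1 defines two speeds $v(\omega)\le V(\omega)$ from the Melnikov function.

**Theorem 1:**

*(i) For every $f$, $c_-\ge\int_a^b d\omega/V(\omega)$.*

*(ii) If $v>0$ on $[a,b]$, then $c_+\le\int_a^b d\omega/v(\omega)<\infty$.*

*(iii) Condition 1 alone implies $c_+<\infty$.*

**Theorem 2:** *Let $0<a<b$ and $f=f_1(Q)+f_2(t)$. With no further hypothesis, $c_-=c_+=\int_a^b d\omega/V(\omega)\in(0,\infty]$. For Arnold's perturbation $f=\cos Q+\cos t$ and $[a,b]=[1,2]$,*
$$t_d\sim c\,\frac{|\log\mu|}{\mu},\qquad c=\frac1{2\pi}\int_1^2\max\Big(\frac{\sinh(\pi\omega/2)}{\omega},\ \omega\sinh\frac\pi2\Big)d\omega\approx0.588 .$$

One would like such an equivalent for every $f$ satisfying Condition 1. This is false, even generically.

**Theorem 3:** *There are two nonempty $C^3$-open sets of smooth functions $f$ satisfying Condition 1. On the first, $c_-=c_+=\int_a^b d\omega/V(\omega)$. On the second, $c_-<c_+$.*

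We do not determine the exact values of $c_\pm$ when $v<V$.

The gluing of loops comes from [2, 4]. Loops of logarithmic length, an a priori bound on minimizers, and the separate treatment of orbits near and far from the separatrices appear in [3]. We also use the separatrix map [5, 10], whose periodicity in $\log\mu$ is classical [11], and Nekhoroshev's idea of steepness [8]. The estimates we need are proved below.

## 1- The unperturbed system and the two speeds

Write $G=(1-\cos q)f$, $I=\dot Q$, $p=\dot q$, $h=p^2/2+\cos q-1$ and $E=h-\mu G$. The Hamiltonian is $I^2/2+E$, and
$$\dot I=\mu G_Q,\qquad \ddot q=\sin q+\mu G_q,\qquad \dot E=-\mu(IG_Q+G_t).\tag{1}$$

A *passage* is an instant at which $q=\pi$ mod $2\pi$. Its sign is the sign of $p$. The free pendulum has separatrices $\pm q_0$, with $q_0(s)=4\arctan e^s$. Its consecutive passages at energy $h$ are separated by the time
$$T(h)=\log(32/|h|)+O(|h\log|h||)\qquad(h\to0).\tag{2}$$

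For $\sigma=\pm$ and $\theta=(Q,t)$, set
$$M^\sigma_\omega(\theta)=\int_{\mathbf R}G(Q+\omega s,\sigma q_0(s),t+s)\,ds,\qquad D=\omega\partial_Q+\partial_t .$$
We omit the indices when they are clear.

**Condition 1:** For each $\omega\in[a,b]$ there is a closed rectangle in $\mathbf R^2$ on which $M^+_\omega$ attains its minimum only in the interior.

This is implied by the condition of [2], which concerns the perturbative part $M^+_\omega$ of the action. (The formula displayed there has a minus sign. We take the sign given by the Lagrangian, which is the one used in the proof there.)

Let $\Gamma_\omega\subset\mathbf R^2$ be the set of values of $(\partial_QM^\sigma_\omega,DM^\sigma_\omega)$ over all $\sigma$ and $\theta$. It is compact and contains $0$. Define
$$V(\omega)=\max\{x:(x,0)\in\operatorname{conv}\Gamma_\omega\},$$
$$v(\omega)=\sup\{\partial_QM^\sigma_\omega(\theta):\ DM=0\ \text{ and }\ D^2M\cdot\det\operatorname{Hess}M>0\ \text{ at }\theta\},$$
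with $v=0$ if there is no such point.

We shall use the coordinates $\theta=z+\phi(1,0)+\tau(\omega,1)$, in which $\partial_\phi=\partial_Q$ and $\partial_\tau=D$. Where $D^2M\neq0$, the curve $DM=0$ is a graph over $\phi$, and the derivative of $\partial_QM$ along it is $\det\operatorname{Hess}M/D^2M$. The definition of $v$ asks that this derivative be positive. By the implicit function theorem, $\max(v,0)$ is lower semicontinuous.

## 2- Loops, gates and strings

All error terms below are uniform as $\mu\to0$.

**Lemma 1:** *Let signs $\sigma_0,\sigma_1$ and points $\theta_i=(Q_i,T_i)$ be given, with $\Delta=T_1-T_0\ge L-O(1)$ and $w=(Q_1-Q_0)/\Delta$ bounded. For small $\mu$ there is a solution on $[T_0,T_1]$, called a loop, with $Q(T_i)=Q_i$ and passages of sign $\sigma_i$ at $T_i$. It depends smoothly on $(\theta_0,\theta_1)$ and satisfies $I=w+O(\mu)$.*

*Put $e=32\sigma_0\sigma_1\exp(-\Delta)$. Suppose that a loop with data $(w,e)$ ends at $(\theta,\sigma)$, that one with data $(w',e')$ starts there, and that $w,w'=\omega+o(1)$. Then the jumps at the junction are*
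$$\begin{aligned}X&:=I^--I^+=w-w'+\mu\,\partial_QM^\sigma_\omega(\theta)+o(\mu),\\ Y&:=E^+-E^-=e'-e+\mu\,DM^\sigma_\omega(\theta)+o(\mu).\end{aligned}\tag{3}$$
*If $X=Y=0$, the two loops form a solution.*

*Proof.* Let $d(t)$ be the distance from $t$ to $\{T_0,T_1\}$. Let $\bar q\in[-\pi,\pi]$ be the free pendulum orbit with the prescribed consecutive passages. By (2), its energy is $e+o(\mu)$. Moreover $|\bar q|+|\dot{\bar q}|\le C\exp(-d)$ and $\cos\bar q=1-2\cosh^{-2}d+o(1)$.

The function $\psi(s)=\exp(-s/2)(\frac12+\tanh s)$ satisfies
$$-\psi''+(1-2\cosh^{-2}s)\psi=\tfrac34\psi .$$
Hence $\Psi=\psi(t-T_0)+\psi(T_1-t)$ is comparable to $\exp(-d/2)$ and satisfies $A\Psi\ge\Psi/2$, where $A=-\partial_t^2+\cos\bar q$. By the maximum principle, the Dirichlet inverse of $A$ is uniformly bounded in the norm $\sup\exp(d/2)|u|$.

Write $q=\bar q+u$ and $Q=Q_0+w(t-T_0)+U$. The equations are
$$\ddot U=\mu G_Q,\qquad Au=-[\sin(\bar q+u)-\sin\bar q-u\cos\bar q]-\mu G_q ,$$
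with zero boundary values. The Green function of $-\partial_t^2$ is at most $d(s)$, and $G$ vanishes to second order at $q=0$. So these equations define a contraction on a small fixed ball for the norm $\sup|U|+\sup\exp(d/2)|u|$. The fixed point has norm $O(\mu)$, and smooth dependence follows from the implicit function theorem.

The equations then give $\dot U=O(\mu)$ and $\dot u=O(\mu\exp(-d/2))$. At the midpoint, the $t$-derivative of the Green function has modulus $d(s)/\Delta$. There we thus have $I=w+O(\mu/\Delta)$ and $E=e+o(\mu)$.

Now integrate (1) from the two midpoints to the junction. The integrands are $O(\mu\exp(-d))$, and the loops converge locally uniformly to the separatrix. This gives (3). Finally, $p^+$ and $p^-$ have the same sign, so $Y=0$ means $p^+=p^-$. ∎

Fix $\omega$, $\sigma$ and $x>0$, and consider a parallelogram $|\phi|\le r$, $|\tau|\le s$ with centre $z$.

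- It is of the *first kind* if $DM$ is positive on one of the sides $\tau=\pm s$ and negative on the other. Its *marked points* are the zeros of $DM$.
- It is of the *second kind* if, on each segment $\phi=\text{const}$, the minimum of $M$ is attained only where $|\tau|<s$. Its *marked points* are these minimizers.

In either case we call it a *gate of gain $x$* if $\pm(\partial_QM-x)>0$ at the marked points of the side $\phi=\pm r$. By compactness, gates persist under small changes of $(\omega,z,x)$.

**Proposition 1:** *Let $[a,b]$ be divided into finitely many closed intervals $S_j$. Suppose that data $(\sigma^j,z^j,r^j,s^j,x^j)$ define a gate for every $\omega\in S_j$, all gates being of the same kind. Then $c_+\le\sum_j|S_j|/x^j$.*

Put $h_*=\mu e^{\sqrt L}$. A *string* is the sequence of passages of a solution during a time interval on which $|h|\le2h_*$ and $I\in[a,b]$. We denote their signs, positions and actions by $\sigma_n$, $\theta_n=(Q_n,T_n)$ and $I_n$, for $1\le n\le N$.

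**Proposition 2:** *Fix $\lambda\in\mathbf R$ and $c>0$. Suppose that, along a sequence $\mu\to0$, every string with $N\ge e^{3\sqrt L/4}$ satisfies*
$$\frac1N\sum_n(\partial_Q+\lambda D)M^{\sigma_n}_{I_n}(\theta_n)\le c.\tag{4}$$
*Then $\mu t_d/L\ge(b-a)/c-o(1)$ along that sequence.*

These propositions are proved in Sections 3 and 4. We first deduce Theorems 1 and 2.

*Proof of Theorem 1.* (i) Let $c>V(\omega)$. Separating $(c,0)$ from $\operatorname{conv}\Gamma_\omega$, which contains $0$, gives $\lambda$ such that $(\partial_Q+\lambda D)M^\pm_\omega<c$ everywhere. This persists on a closed interval around $\omega$, and Proposition 2 applies to each of its subintervals. In particular, $V$ is upper semicontinuous.

Countably many such pairs (interval, $c$) have lower envelope $V$. Finite subfamilies covering $[a,b]$ give step functions $V_k$ decreasing to $V$. A solution crosses consecutive intervals during disjoint time intervals, so $c_-\ge\int d\omega/V_k$. Now let $k\to\infty$.

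(ii) Take a point as in the definition of $v$, with $\partial_QM=x>0$. Choosing $s$ small and then $r$ small, we obtain a gate of the first kind and of gain $x$ centred there. It is valid on an interval of frequencies. As above, finite families of such gates give positive step functions increasing to a limit at least $v$. Apply Proposition 1 and dominated convergence.

(iii) Fix $\omega$. For small $x>0$, the minimum $m(x)$ of $M-x\phi$ on the rectangle is attained only in the interior. The function $m$ is concave, so we may choose $x$ where it is differentiable. All minimizers then lie on one line $\phi=\phi_0$.

Take a segment of this line that lies in the interior of the rectangle and contains the minimizers in its relative interior. A thin parallelogram around it is of the second kind. On it, $W(\phi)=\min_\tau(M-x\phi)$ is Lipschitz and has a strict minimum at $\phi_0$. So there are points of differentiability $\phi_-<\phi_0<\phi_+$ with $\pm W'(\phi_\pm)>0$. At the marked points of $\phi=\phi_\pm$ we have $\partial_QM-x=W'(\phi_\pm)$. The part $\phi_-\le\phi\le\phi_+$ is therefore a gate. Compactness of $[a,b]$ and Proposition 1 give $c_+<\infty$. ∎

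*Proof of Theorem 2.* Here $M^\pm_\omega=A_\omega(Q)+B(t)$. So $\Gamma_\omega$ is a possibly degenerate parallelogram, and
$$V(\omega)=\min\big(\max A_\omega',\ \omega^{-1}\max(-B')\big).$$
This function is Lipschitz. If it vanishes somewhere on $[a,b]$, the integral diverges and Theorem 1(i) concludes.

Otherwise, by Sard's theorem, almost every $x\in(0,V(\omega))$ is a regular value of both $A_\omega'$ and $-B'/\omega$. By periodicity there are $Q,t$ with
$$A_\omega'(Q)=x,\quad A_\omega''(Q)>0,\qquad B'(t)=-\omega x,\quad B''(t)>0.$$
Hence $v=V$, and Theorem 1 applies. For Arnold's perturbation, $A_\omega=\dfrac{2\pi\omega\cos Q}{\sinh(\pi\omega/2)}$ and $B=\dfrac{2\pi\cos t}{\sinh(\pi/2)}$. ∎

## 3- Proof of Proposition 1

Take $\epsilon>0$ so small that the gates survive changes of at most $\epsilon$ in frequency, centre and gain. Extend the two outer intervals by $\epsilon$. Let $\mathcal R$ be the set of rationals with denominator at most $2\pi/\epsilon$.

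We first build a polygonal line $Q=P(t)$ with vertices $z_n=(P(t_n),t_n)$. Start from $z_0=0$ with a fixed irrational slope $\omega_1\in(a-\epsilon,a)$. Given $z_{n-1}$ and $\omega_n\in S_j$, follow the line of slope $\omega_n$ for a time $\ell=L+\sqrt L$, then continue to the first point
$$z_n\in z^j+[-\epsilon,\epsilon]\times\{0\}\pmod{2\pi}.$$
On the boundedly many edges where $j$ has just changed, use $\sqrt L/\mu$ in place of $\ell$.

Then put $\omega_{n+1}=\omega_n+\mu x_n$, choosing $x_n\in[x^j,x^j+\epsilon]$ so that $\operatorname{dist}(\omega_{n+1},\mathcal R)\ge\epsilon\mu/2$. Stop at the first $N$ with $\omega_N>b+\epsilon/2$. Thus
$$\mu N\le\sum_j|S_j|/x^j+O(\epsilon).$$

**Lemma 2:** *We have $t_N=N\ell+o(L/\mu)$. The same holds for any choice of $\ell\in[L,3L]$.*

*Proof.* Fix a small $\delta>0$. If $\omega\notin\mathcal R$, every orbit of the rotation by $2\pi\omega$ meets $(-\epsilon,\epsilon)$. By compactness, the extra waiting time on an edge is at most $C(\delta)$ when $\operatorname{dist}(\omega_n,\mathcal R)\ge\delta$.

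Now let $m/k\in\mathcal R$. Consider the consecutive ordinary edges with a given $j$ and with $\rho\le\pm(\omega_n-m/k)\le2\rho$, where $\epsilon\mu/4\le\rho\le\delta$. There are $O(\rho/\mu)$ of them. Write $z^j=(Q^j,t^j)$. The phase
$$\psi=P(t)-Q^j-\tfrac mk(t-t^j)$$
moves monotonically, with speed in $[\rho,2\rho]$. While $|\psi|\le\epsilon$ mod $2\pi$, the target is met at every time in $t^j+2\pi k\mathbf Z$. So each edge lasts at most $\ell+C/\rho$. If $\rho\ge\epsilon/(8L)$, their total duration is therefore $O(\rho L/\mu)$.

Suppose $\rho<\epsilon/(8L)$. Each turn of $\psi$ takes time at most $2\pi/\rho$. It includes an interval of length at least $\epsilon/\rho$ on which $|\psi|\le\epsilon$, and this interval contains at least $\epsilon/(8\rho L)$ vertices. Hence there are $O(1+\rho^2L/\mu)$ turns, of total duration $O(1/\rho+\rho L/\mu)$.

Summing over dyadic $\rho$ gives $O(1/\mu+\delta L/\mu)$, with a constant independent of $\delta$. The edges where $j$ changes contribute $O(\sqrt L/\mu)$. Let $\mu\to0$, then $\delta\to0$. ∎

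Attach to each $z_n$ the sign and the half-widths $r_n,s_n$ of its gate. Join by loops the points
$$\theta_n=z_n+\phi_n(1,0)+\tau_n(\omega_n,1),\qquad|\phi_n|\le r_n,\quad|\tau_n|\le s_n,$$
keeping $\theta_0=z_0$ and $\theta_N=z_N$ fixed.

Let $\Delta_n$ be the duration of the loop ending at $\theta_n$, and put $d_n=(\phi_n-\phi_{n-1})/\Delta_n=O(1/L)$. The slope of this loop is
$$w_n=\omega_n+d_n+(\omega_n-\omega_{n-1})\tau_{n-1}/\Delta_n=\omega_n+d_n+o(\mu).$$
Since $e^{-\Delta_n}=o(\mu)$, (3) becomes
$$X_n=d_n-d_{n+1}+\mu(\partial_QM(\theta_n)-x_n)+o(\mu),\qquad Y_n=\mu DM(\theta_n)+o(\mu).\tag{5}$$

Neighbouring vertices either have the same $r_n$ or are joined by an edge on which $d=o(\mu)$. This gives a maximum principle:
$$\phi_n=\pm r_n\quad\Longrightarrow\quad\pm(d_n-d_{n+1})\ge-o(\mu).\tag{6}$$
By (5), (6) and compactness, we obtain:

$(*)$ If $\phi_n=\pm r_n$ and $\theta_n$ is a zero of $DM$ (first kind), or minimizes $M$ on its segment (second kind), up to an error $o(1)$ in the value, then $\pm X_n>0$.

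*First kind.* Let $\iota_n$ be the sign of $DM$ on the side $\tau=s_n$. Compose the map $(\phi_n,\tau_n)\mapsto(\phi_n-X_n,\tau_n-\iota_nY_n)$ with the projection onto the product of the boxes, and take a fixed point by Brouwer's theorem.

If $\tau_n=\pm s_n$ at this point, then $\pm\iota_nY_n\le0$, contrary to (5). So $\tau_n$ is interior and $Y_n=0$. By $(*)$, $\phi_n$ is interior too, and $X_n=0$.

*Second kind.* Minimize the total action $\mathcal F$ over the product of the boxes. The first variation formula gives
$$\partial_{\phi_n}\mathcal F=X_n,\qquad\partial_{\tau_n}\mathcal F=Y_n+\big(\omega_n-\tfrac12(I_n^-+I_n^+)\big)X_n .$$
At the minimum, either $X_n=0$, or $\phi_n=\pm r_n$ and $\pm X_n\le0$. In both cases (5) and (6) give $|d_n-d_{n+1}|\le C\mu$.

Hence $d_k$ has the sign of $d_n$, and modulus at least $|d_n|/2$, for at least $|d_n|/(2C\mu)$ consecutive indices. There is room for these indices, since $d_n=o(1)$ and $N$ is of order $1/\mu$. Across them $\phi$ changes by at least $Ld_n^2/(4C\mu)$. As $\phi$ is bounded, $d_n^2=O(\mu/L)$.

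This bound persists when $\tau_n$ alone is moved. Both $X_n$ and $\omega_n-I_n^\pm$ are then $O(\sqrt{\mu/L})$, so $\partial_{\tau_n}\mathcal F=\mu DM+o(\mu)$ along the whole segment. Thus $\theta_n$ minimizes $M$ on its segment up to $o(1)$. It follows that $\tau_n$ is interior, and by $(*)$ so is $\phi_n$. Again $X_n=Y_n=0$.

In both cases we have a solution on $[0,t_N]$ with $I(0)=\omega_1+o(1)<a$ and $I(t_N)>b$. Apply Lemma 2 and let $\epsilon\to0$. ∎

## 4- Proof of Proposition 2

We treat first the neighbourhood of the separatrices.

**Lemma 3:** *For a string, let $\mu\eta_n$ be the value of $h$ when $q$ is closest to the saddle between $T_n$ and $T_{n+1}$. Then*
$$T_{n+1}-T_n=(1+O(\mu))\,T(\mu\eta_n)\ge(1-o(1))L,\qquad\eta_n-\eta_{n-1}=-DM(\theta_n)+o(1).\tag{7}$$
*For each fixed $\lambda$, the increment of $I-\lambda h$ over the time interval of the string is*
$$\mu\sum_n(\partial_Q+\lambda D)M(\theta_n)+o(\mu N)+O(\mu).\tag{8}$$

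*Proof.* Between passages take $q\in(-\pi,\pi)$, so that $\ddot q=\sin q+O(\mu|q|)$. Where $|q|\ge1$, $|p|$ is bounded below. Where $0<|q|\le1$, we have $\ddot q/q\ge\frac12$. So on an interval without passages, $|q|$ has at most two monotone branches and $\int q^2dt\le C$. The incomplete intervals at the two ends thus contribute $O(\mu)$ to the increments of $I$ and $E=h+O(\mu)$.

On $[T_n,T_{n+1}]$, $|q|$ is minimal at a point $(q_m,p_m)$ with $q_mp_m=0$. Integrating $p\,dp=\ddot q\,dq$ from there gives
$$p^2=(1+O(\mu))(p_m^2+2\cos q_m-2\cos q).$$
So $q$ is the free orbit of energy $\mu\eta_n$, run at rate $1+O(\mu)$. This gives the first formula, and exponential decay of $q$ away from the passages. The rest follows by integrating (1) between successive minima of $|q|$, where $E=h+o(\mu)$, as in Lemma 1. ∎

Next we show that nothing is gained elsewhere. Put $K=\exp(L^{1/4})$. Every fixed power of $L$ is $o(K)$, and every fixed power of $K$ is $o(e^{\sqrt L})$. Let
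$$\mathcal N=\{I\in[a,b]:\ |kI+l|\ge K^{-3}\ \text{ for all integers } l \text{ and } 0<|k|\le2K^2\}.$$
This set has $O(K^4)$ components and measure $b-a-O(1/K)$. Let $\zeta(h)=\max(-1,\min(1,h))$.

**Lemma 4:** *Suppose $I(t_0)\in\mathcal N$ and $|h(t_0)|\ge h_*$. Put $\rho=\min(1,|h(t_0)|)$ and $\Theta=\rho K^{-7}/\mu$. Then $I$ and $\zeta(h)$ vary by at most $\mu\Theta/L^2$ on $[t_0,t_0+\Theta]$.*

*Proof.* Write $\lesssim$ for an inequality up to a fixed power of $L$. Call a quantity *negligible* if it is $O(\mu\Theta K^{-n})$ for every $n$. Note that $\Theta$ exceeds every fixed power of $K$.

Assume first that $-2+L^{-6}\le h(t_0)\le L^6$. By (1), $I$ and $h$ vary by $\lesssim\rho K^{-7}$ on our interval.

*Action-angle variables.* Let $(J,\varphi)$ be those of the free pendulum, with $\varphi=0$ at a passage and frequency $\Omega(J)=dh/dJ>0$. Put $u=1+h/2$.

- For $h>0$, the angle $\vartheta=(q-\pi)/2$ satisfies $\dot\vartheta^2=u-\sin^2\vartheta$.
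- For $h<0$, define $\vartheta$ by $\sin\frac{q-\pi}2=\sqrt u\sin\vartheta$. Then $\dot\vartheta^2=1-u\sin^2\vartheta=\cos^2\frac{q-\pi}2$.

In both cases $\dot\vartheta^2\ge|h|/2$. Differentiating $t=\int d\vartheta/\dot\vartheta$ gives $|\partial_u\vartheta|\le|t\dot\vartheta|/|h|$ at fixed time, and $|T'|\le CT/|h|$. Hence, for $n\geq1$,
$$1\lesssim\Omega\lesssim1,\qquad|\partial_\varphi^nq|\lesssim1,\qquad|\partial_Jq|+|\Omega'|\lesssim1/\rho.\tag{9}$$

We also have, for some $c_0>0$,
$$|\Omega'|\gtrsim1/\rho\ \ (|h|\text{ small}),\qquad\Omega'\ge1\ \ (h>0),\qquad\Omega''\le-c_0\ \ (h<0).\tag{10}$$
The first holds because $|T'|$ is of order $1/|h|$ near $0$. For $h>0$, $\Omega'=4\pi^2\int|p|^{-3}dq\,/(\int|p|^{-1}dq)^3$, which is at least $1$ by Hölder's inequality. For $h<0$,
$$T=2\int_0^{\pi/2}(1-u\sin^2\vartheta)^{-1/2}d\vartheta,\qquad\Omega''=\pi^2\Omega\,\frac{3T'^2-TT''}{T^4}.$$
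The Cauchy–Schwarz inequality gives $3T'^2<TT''$ on $[-2,0)$. As $h\to0$, $T''$ is of order $h^{-2}$, so $\Omega''\to-\infty$. This proves (10).

*Nonresonant harmonics.* The equations are $\dot I=\mu G_Q$, $\dot J=\mu G_\varphi$ and $\dot\varphi=\Omega-\mu G_J$. Expand $G=\sum G_\kappa(J)e^{i\psi_\kappa}$, where
$$\kappa=(k,m,l),\qquad\psi_\kappa=kQ+m\varphi+lt,\qquad\nu_\kappa=kI+m\Omega+l.$$
By (9) and the smoothness of $G$, the terms with $|\kappa|_\infty>K$ contribute negligibly to the increments of $I$ and $J$.

Let $|\kappa|_\infty\le K$, and suppose $|\nu_\kappa|\ge K^{-25}$ on some subinterval. We have $\dot\psi_\kappa=\nu_\kappa-\mu mG_J$, and
$$|\mu mG_J|+|\dot\nu_\kappa|+|\tfrac d{dt}G_\kappa|\lesssim K\mu/\rho\le K/\Theta .$$
One integration by parts gives $|\int G_\kappa e^{i\psi_\kappa}dt|\lesssim K^{51}$ on that subinterval. So all such terms together contribute negligibly there.

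Call $\kappa$ *resonant* if $0<|\kappa|_\infty\le K$ and $|\nu_\kappa(t_0)|\le K^{-5}$. Since $\nu_\kappa$ varies by $\lesssim K^{-6}$, only resonant terms matter, and we may assume there is one.

Because $I(t_0)\in\mathcal N$, a resonant vector has $m\ne0$. Two resonant vectors satisfy
$$|(m'k-mk')I(t_0)+m'l-ml'|\le2K^{-4},$$
so they are parallel. All of them are thus multiples of one primitive vector $\kappa=(k,m,l)$. Consequently
$$(I,J)(t)=(I_0,J_0)+x(t)\,(k,m)+\text{negligible},\qquad x(t)=\mu\int_{t_0}^t\sum_{0<|j\kappa|_\infty\le K}ij\,G_{j\kappa}e^{ij\psi_\kappa},$$
where $(I_0,J_0)$ is the value at $t_0$.

*The resonant direction.* Put $\nu(x)=k(I_0+kx)+m\Omega(J_0+mx)+l$. Then $\nu_\kappa(t)=\nu(x(t))+O(K^{-n})$ for every $n$, and
$$\nu'=k^2+m^2\Omega',\qquad\nu''=m^3\Omega''.$$
Let $\xi=\rho K^{-9}$. If $\rho\le K^{-3}$, then (10) gives $|\nu'|\gtrsim1/\rho$ on $[-\xi,\xi]$. Otherwise $\xi\ge K^{-12}$, and either $\nu'\ge1$ or $|\nu''|\ge c_0$ throughout. In all cases, each of $[0,\xi]$ and $[-\xi,0]$ contains an interval of length $\xi/16$ on which $|\nu|\ge2K^{-25}$.

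While $x(t)$ lies in such an interval, the integration by parts applies to every multiple of $\kappa$, so $x$ changes negligibly. It therefore cannot cross the interval. Hence $|x|\le\xi$, and $I$, $J$ and $h$ vary by $\lesssim K\xi=\mu\Theta/K$.

*The remaining energies.* Here $\zeta(h)$ is constant. If $h(t_0)<-2+L^{-6}$, then $G_Q=g_Q+O(L^{-3})$ with $g=G(Q,\pi,t)$. If $h(t_0)>L^6$, let $g$ be the average of $G$ in $q$. Then, for a periodic function $S$,
$$G_Q-g_Q=S_q=\tfrac d{dt}(S/p)+O(L^{-3}).$$
In both cases all harmonics of $g_Q$ have $m=0$, and they contribute negligibly as above. So $I$ varies by $O(\mu\Theta L^{-3})$. ∎

We can now prove the proposition. A solution going from $a$ to $b$ crosses the components $[a',b']$ of $\mathcal N$ during disjoint time intervals, on each of which $I\in[a',b']$. Cut such an interval, of duration $t'$, into successive pieces:

- if $|h|\ge h_*$ at the start of a piece, take the interval of Lemma 4;
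- otherwise, continue until $|h|=2h_*$.

The last piece may be incomplete.

On a complete piece of the second type, $h$ changes by at least $h_*$. By (8), its string then has $N\ge e^{\sqrt L}/C$, so (4) applies. By Lemmas 3 and 4, on every complete piece $I-\lambda\zeta(h)$ increases by at most $(c+o(1))\mu/L$ times the duration. The last piece either obeys the same bound or contributes $O(K^{-7})$.

The total change of $\zeta(h)$ is at most $\mu t'/L^2+O(K^{-7})$ in modulus. Indeed, Lemma 4 applies before the first piece of the second type and after the last one, and $|h|\le2h_*$ on these two pieces. Therefore
$$b'-a'\le(c+o(1))\,\mu t'/L+O(K^{-7}).$$
Summing over the $O(K^4)$ components proves Proposition 2. ∎

## 5- Proof of Theorem 3

Let $\chi\ge0$ be smooth and supported near $q_0(s_0)$, with $\int\chi(q_0(s))ds=1$. The choice $G=\chi(q)g(Q,t)$ defines a smooth $f$. As the support of $\chi$ shrinks,
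$$M^\pm_\omega(\theta)\longrightarrow g(\theta\pm s_0(\omega,1))\tag{11}$$
in every $C^k$ norm, uniformly for bounded $\omega$.

**The first open set.** Let $\Phi$ be a smooth radial function supported in the unit disc. Choose it so that its radial derivative is nonnegative and has a unique, nondegenerate maximum. Fix a small $s>0$, and add two perturbations of type (11):

- the periodization of $\Phi(Q,t/s)$, with $s_0=0$;
- the periodization of $\Phi(Q,t/s-2)$, with $s_0=2s$.

In the variables $(Q,t/s)$, $M^+_\omega$ is then $C^3$-close to $2\Phi$, and $M^-_\omega$ is close to a sum of two translates of $\Phi$ with disjoint supports. This persists for nearby $f$ and implies Condition 1.

For each vector $u\ne0$, the maximum of $u\cdot\nabla M^\sigma_\omega(\theta)$ over $(\sigma,\theta)$ is positive and attained at a single point. At that point $\sigma=+$, and the Hessian of $M$ is nonzero, with kernel $\mathbf Ru$.

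Apply this to a supporting line of $\operatorname{conv}\Gamma_\omega$ at $(V,0)$. It corresponds to $u\cdot\nabla=\partial_Q+\lambda D$ for some $\lambda$. By uniqueness, the maximizing point has $(\partial_QM,DM)=(V,0)$. The kernel is transverse to $(\omega,1)$, so $D^2M\ne0$ there. Along the curve $DM=0$, the function $\partial_QM$ has a strict maximum at this point, hence a positive derivative at points arbitrarily close to it. Thus $v=V>0$, and Theorem 1 applies.

**The second open set.** Let
$$y(t)=\tfrac4{3\sqrt3}\sin t\,(1-\cos t),\qquad g(Q,t)=-\int_0^ty+\alpha(1+y(t))^2\sin Q,$$
where $\alpha>0$ is small. We have $|y|\le1$, with equality only at the nondegenerate extrema $y(\pm2\pi/3)=\pm1$. The function $y$ decreases on $[2\pi/3,4\pi/3]$.

Consider the functions $f$ such that $\|M^\pm_\omega-g\|_{C^1}<\alpha^2$ for all $\omega\in[a-1,b+1]$. They form an open set, nonempty by (11). Condition 1 holds on $[-\pi,0]\times[\pi-1,\pi+1]$, and
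$$DM=-y(t)+O(\alpha),\qquad\partial_QM=\alpha(1+y(t))^2\cos Q+O(\alpha^2).\tag{12}$$
In particular,
$$(\partial_Q+2\alpha D)M\le\alpha(1+y(t)^2)+O(\alpha^2).\tag{13}$$

*A slow sequence.* Take $\mu\to0$ with $\log(32/\mu)\in\pi+2\pi\mathbf Z$. By (2), (7) and (12), every string satisfies $\eta_n-\eta_{n-1}=y(T_n)+O(\alpha)$, and
$$T_{n+1}-T_n=\log(32/\mu)-\log|\eta_n|+O(\sqrt\mu)\qquad\text{if }|\eta_n|\ge0.1.\tag{14}$$

Fix a small absolute constant $\delta$. Call $n$ *good* if $T_n$ is within $\delta$ of $\pm2\pi/3$ mod $2\pi$, and *bad* otherwise. We claim that at least $N/6$ indices are bad when $N\ge e^{3\sqrt L/4}$.

If $n$ and $n+1$ are good, then either $|\eta_n|<0.1$, or $\log|\eta_n|$ is within $3\delta$ of $\frac\pi3+\frac{2\pi}3\mathbf Z$. So $|\eta_n|\le0.4$ or $|\eta_n|\ge2.5$.

Consider a maximal run of $k\ge3$ good indices. The values $\eta_n$ between them have consecutive differences of modulus in $[0.9,1.1]$. They must therefore all have modulus at least $2.5$ and the same sign. Their consecutive ratios are at most $1.44$, so
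$$|\eta_n|=Re^{O(\delta)}\quad\text{for a single }R\in\exp(\tfrac\pi3+\tfrac{2\pi}3\mathbf Z).$$

By (14), the second differences of $T_n$ on the run are $O(\delta)$. For $\epsilon_i=\pm1$, the integer $\epsilon_1-2\epsilon_2+\epsilon_3$ is divisible by $3$ only if the $\epsilon_i$ are equal. Hence all $T_n$ in the run are near the same point $t^*=\pm2\pi/3$, and $\log(32/(\mu R))\in2\pi\mathbf Z$.

Put $u_n=T_n-n\log(32/(\mu R))-\text{const}$, with the constant chosen so that $u_n\equiv T_n-t^*$ mod $2\pi$ and $|u_n|\le\delta$ on the run. Then
$$u_{n+1}-2u_n+u_{n-1}=-\log(\eta_n/\eta_{n-1})+O(\sqrt\mu).$$
Inside the run this has constant sign, say positive, and lies in $[1/(2R),2/R]$. It follows that $k^2\le C\delta R$, so $k=O(e^{\sqrt L/2})$.

We now show that the run is adjacent to at least $k$ consecutive bad indices, unless it lies within $O(e^{\sqrt L/2})$ of an end of the string. Fix a small absolute $\delta_0$ such that $|y|\ge0.95$ within $\delta_0$ of $t^*$; we take $\delta\ll\delta_0$. Extend the run by $k$ indices on each side. Since $k\le C\delta R$, we still have $|\eta_n|=R(1+O(\delta))$ on this window, so the second differences there have modulus at most $2/R$.

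Next, the run is not much shorter than the scale on which $u$ bends, or else $u$ is almost linear on the window. In either case the following bound suffices. Some first difference in the run has modulus at most $2\delta/(k-1)$. Hence, on the whole window,
$$|u_n|\le\delta+3k\Big(\frac{2\delta}{k-1}+\frac{6k}R\Big)\le C'\delta<\delta_0 .$$
So the second differences keep their sign, and $u$ is convex on the window.

The two neighbours of the run have $|u|>\delta$. By convexity they cannot both have $u<-\delta$. On a side where $u>\delta$, convexity keeps $\delta<u<\delta_0$ for all $k$ added indices, which are therefore bad.

Runs with $k\le2$ are adjacent to at least one bad index, and each maximal bad run is adjacent to at most two good runs. Thus
$$\#\text{good}\le4\,\#\text{bad}+O(e^{\sqrt L/2}),$$
which proves the claim.

By (13), hypothesis (4) holds with $\lambda=2\alpha$ and $c=\alpha(2-\gamma)$, for an absolute $\gamma>0$ and all small $\alpha$. Proposition 2 gives
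$$c_+\ge\frac{b-a}{\alpha(2-\gamma)}.\tag{15}$$

*A fast sequence.* Choose $\beta>0$ small, then $\alpha\ll\beta^5$. Put
$$t'=\tfrac{2\pi}3+\beta,\qquad t''=\tfrac{4\pi}3-\beta,\qquad y_0=y(t')=-y(t'')=1-O(\beta^2).$$
Take $\mu\to0$ with $\Delta_*:=\log(32/(\mu y_0))\in t''-t'+2\pi\mathbf Z$.

Build the polygonal line of Section 3 with the single centre $(-2\beta,t')$ and with
$$x=\alpha(1+y_0)^2\cos2\beta,\qquad\epsilon=\alpha^2,\qquad\ell=\Delta_*+L+\sqrt L .$$
At time $\Delta_*$ after each interior vertex, insert a new vertex without changing the slope, and renumber. Use the sign $+$ and $s=\beta^4$ everywhere. Use $r=\beta$ at old vertices and $r=2\beta$ at new ones.

The formula for $X_n$ in (5) remains valid, with $x_n=0$ at new vertices. For an old vertex $n$ followed by a new one, (3) and (12) give
$$Y_n/\mu=y_0e^{\tau_n-\tau_{n+1}}-y(t'+\tau_n)+O(\alpha),$$
$$Y_{n+1}/\mu=-y_0e^{\tau_n-\tau_{n+1}}-y(t''+\tau_{n+1})+O(\alpha).$$
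Near $t'$ and $t''$, the derivative $y'$ is negative and of order $\beta$. Hence $\pm Y_k>0$ whenever $\tau_k=\pm s$. Take a Brouwer fixed point as in Section 3. At this point all $Y_k$ vanish.

At a new vertex,
$$X_k=d_k-d_{k+1}+O(\mu\alpha\beta^4).$$
If $\phi_k=\pm2\beta$, then $\pm(d_k-d_{k+1})\ge\beta/(2L)$, so $\pm X_k>0$, which is excluded. Hence $X_k=0$ and $d_k-d_{k+1}=O(\mu\alpha\beta^4)$.

Suppose that $\phi_n=\pm\beta$ at an old vertex. Comparison with the two adjacent old vertices gives
$$\pm(d_n-d_{n+1})\ge-C\mu\alpha\beta^4,$$
while (12) gives $\pm(\partial_QM-x_n)\ge\alpha\beta^2$. So $\pm X_n>0$, which is again excluded. All jumps therefore vanish, and we have a solution going from below $a$ to above $b$.

Since $\ell\sim2L$, Lemma 2 gives
$$c_-\le\frac{2(b-a+2\alpha^2)}{x}=\frac{b-a}{\alpha\,(2-O(\beta^2))}.$$
For small $\beta$, comparison with (15) yields $c_-<c_+$. ∎
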